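\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainprop}{Proposition \ref{prop:gadget}}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}

\def\Z{\mathbb{Z}}
\def\HH{\mathbb{H}}
\def\calB{\mathcal{B}}
\def\peq{p^{=}}
\def\pneq{p^{\neq}}
\def\NP{\mathrm{NP}}
\def\RP{\mathrm{RP}}
\def\Problem{\textsc{DegreeFourPlanarTwoSpin}(\beta,\gamma,\lambda)}
\def\prob#1#2#3{\begin{description}\item[\it Name]#1\item[\it Instance]#2\item[\it Output]#3\end{description}}

\title{Inapproximability of planar two-state spin systems\\
throughout the non-uniqueness region of the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study antiferromagnetic two-state spin systems on planar graphs of degree at most~$4$. We show that approximating the partition function is NP-hard whenever the system has more than one Gibbs measure on the square lattice. The only exception is the Ising model without an external field, which can be solved exactly on planar graphs. For the hard-core model we obtain hardness at every activity $\lambda>5.3506$. The best previous bound, due to Goldberg, Jerrum and McQuillan, was $\lambda\geq312$.
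\end{abstract}

\section{Introduction}

A two-state spin system is specified by three non-negative reals $\beta$, $\gamma$ and~$\lambda$. A \emph{configuration} of a graph $G=(V,E)$ is a map $\sigma\colon V\to\{0,1\}$, and $\sigma(v)$ is the \emph{spin} of~$v$. Write $e_i(\sigma)$ for the number of edges with spin~$i$ at both ends. The \emph{partition function} is
$$Z_{\beta,\gamma,\lambda}(G)=\sum_{\sigma\colon V\to\{0,1\}}\beta^{e_0(\sigma)}\gamma^{e_1(\sigma)}\lambda^{|\sigma^{-1}(1)|},$$
and the \emph{Gibbs distribution} gives each configuration a probability proportional to its term in this sum. The system is \emph{antiferromagnetic} if $\beta\gamma<1$. The best-known examples are
\begin{itemize}
\item the \emph{hard-core model} with activity $\lambda$, in which $\beta=1$ and $\gamma=0$, and
\item the antiferromagnetic \emph{Ising model}, in which $0<\beta=\gamma<1$. It has no external field if $\lambda=1$.
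\end{itemize}
This paper is about the difficulty of approximating $Z_{\beta,\gamma,\lambda}(G)$ when $G$ is planar.

\subsection{Previous work}

On general graphs of bounded degree, the complexity of the antiferromagnetic problem is governed by the phase transition on regular trees. There are efficient algorithms inside the uniqueness region~\cite{Weitz,LLY}, and there is no fully polynomial randomised approximation scheme (FPRAS) in the non-uniqueness region unless $\NP=\RP$~\cite{Sly,SS,GSV}. For the hard-core model with maximum degree~$4$, the threshold is $\lambda=27/16$.

Much less is known for planar graphs. The Ising model without a field can be solved exactly in polynomial time~\cite{Fisher}. Goldberg, Jerrum and McQuillan~\cite{GJM} ruled out an FPRAS on planar graphs of degree at most~$4$, unless $\NP=\RP$, for efficiently approximable parameters with
\begin{equation}\label{eq:old}
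\lambda\geq1,\quad \beta\geq1>\gamma\geq0,\quad \beta\gamma<1,\quad
\max(\beta\lambda^{-1/4},\gamma\lambda^{3/8})\leq0.238 .
\end{equation}
This covers the hard-core model with $\lambda\geq312$. Their gadget is a cylindrical piece of the square lattice, and the numerical conditions come from counting contours in it. They point out that the natural goal is to extend the analysis of the gadget to the whole non-uniqueness region of~$\Z^2$, and that an obstacle is the lack of rigorous information about the phase transition there.

Recently, Guo and Zhang~\cite{GZ} gave an FPRAS for the hard-core model on all planar graphs when $\lambda<1/1443$, and extended it to antiferromagnetic systems with $\beta\geq1$. They also proved hardness on planar graphs, with no bound on the degree, when both $\beta$ and $\gamma$ are less than~$1$ (apart from the exactly solvable cases). For the hard-core model the hardness bound that they quote is still~$312$, and we know of no improvement, even for unbounded degree.

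The hard-core model on $\Z^2$ is conjectured to have a single phase transition, at $\lambda\approx3.796$. Uniqueness is known for $\lambda<2.538$~\cite{SSSY}. Blanca, Chen, Galvin, Randall and Tetali~\cite[Theorem~1.1]{BCGRT} proved that there are multiple Gibbs measures for every $\lambda>5.3506$.

\subsection{Our contribution}

We reach the goal described in~\cite{GJM}. Our main result (Theorem~\ref{thm:main}) is that non-uniqueness on $\Z^2$ implies hardness on planar graphs of degree at most~$4$, for every antiferromagnetic system other than the Ising model without a field. For the hard-core model this replaces $312$ by $5.3506$ (Corollary~\ref{cor:hardcore}). Any further progress on non-uniqueness in $\Z^2$ will transfer automatically, and the conjectured phase diagram would give hardness from about $3.796$ onwards. We do not prove a converse. In particular, for the hard-core model with degree at most~$4$, the range between $27/16$ and the non-uniqueness region of $\Z^2$ remains open.

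The outline of the reduction is that of~\cite{GJM}, which in turn uses phase gadgets in the manner of Sly~\cite{Sly}. Each vertex of a planar cubic graph is replaced by a cylinder that has two phases, and the phases encode an independent set. The new work lies in the analysis of the cylinder. Non-uniqueness is a qualitative hypothesis about the infinite lattice, whereas the reduction needs exponentially small error terms in a finite graph with a free boundary. We cannot count contours, because we have no numerical information about the parameters.

We use crossing probabilities instead. First, non-uniqueness implies that a thin rectangle is unlikely to contain three parallel crossings of alternating phases, whatever the boundary condition. This step gives no rate of decay. Second, an interface that runs round a cylinder can be moved at a small cost. Comparing cylinders of different heights then shows that such an interface has a cost proportional to its length, uniformly in the height, even next to a free boundary. Third, a chessboard estimate turns this into a bound on local defects in the gadget.

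Several of the tools are borrowed. The use of percolation and of sign-reversing reflections in these models follows Georgii and Higuchi~\cite{GH}. Lemma~\ref{lem:mirror} is a version of the symmetric-domain argument of Beffara and Duminil-Copin~\cite{BDC}. The idea of pushing crossings and renormalising their cost in strips was developed for the random-cluster model by Duminil-Copin, Sidoravicius and Tassion~\cite{DST} and by Duminil-Copin and Tassion~\cite{DT}. We prove the versions that we need. The chessboard estimate is due to Fr\"ohlich, Israel, Lieb and Simon~\cite{FILS}.

\section{Preliminaries and statement of results}

We assume throughout that
\begin{equation}\label{eq:cond}
\beta>0,\quad \gamma\geq0,\quad \lambda>0\quad\mbox{and}\quad\beta\gamma<1 .
\end{equation}
The case $\beta=0<\gamma$ is covered by exchanging the names of the spins, and the cases $\beta=\gamma=0$ and $\lambda=0$ are trivial. A \emph{Gibbs measure} on $\Z^2$ is a probability measure on configurations under which each finite set of vertices, given all the other spins, has the corresponding conditional Gibbs distribution. The parameters are in the \emph{non-uniqueness region of $\Z^2$} if there is more than one Gibbs measure. We consider the following problem.
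\prob{$\Problem$.}{A planar graph $G=(V,E)$ in which every degree is at most~$4$.}{$Z_{\beta,\gamma,\lambda}(G)$.}
An FPRAS is a randomised algorithm that, given $G$ and $\varepsilon\in(0,1)$, approximates the output within a factor $e^{\varepsilon}$ with probability at least $3/4$, in time polynomial in $|V|$ and $1/\varepsilon$.

\begin{theorem}\label{thm:main}
Let $(\beta,\gamma,\lambda)$ satisfy \eqref{eq:cond} and lie in the non-uniqueness region of~$\Z^2$. Suppose that $\beta\neq\gamma$ or $\lambda\neq1$. Then, for every fixed $\varepsilon\in(0,1)$, it is NP-hard to approximate $\Problem$ within a factor $\exp(|V|^{1-\varepsilon})$. In particular, there is no FPRAS unless $\NP=\RP$.
\end{theorem}

The hardness is under deterministic polynomial-time Turing reductions, and the parameters need not be computable. Combining the theorem with the result of Blanca et al.\ quoted above gives the following.

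\begin{corollary}\label{cor:hardcore}
For every $\lambda>5.3506$, it is NP-hard to approximate the partition function of the hard-core model with activity $\lambda$ on planar graphs of degree at most~$4$.
\end{corollary}

Theorem~\ref{thm:main} contains the main theorem of~\cite{GJM}, because \eqref{eq:old} implies non-uniqueness by Dobrushin's contour argument~\cite{Dob}. To see this, share each vertex weight among the four incident edges of $\Z^2$ and normalise, so that edges with spins $00$, $11$ and $01$ have weights $\beta\lambda^{-1/4}$, $\gamma\lambda^{1/4}$ and~$1$. Fix an alternating pattern outside a box. The shift map of \cite[Section~4]{GJM} bounds the probability of a given closed contour of length $2j$ by $0.238^{2j}$, and at most $(j-1)3^{2j-1}$ such contours surround a given vertex. The sum of these bounds over $j\geq2$ is less than $0.37$. So each vertex agrees with the pattern with probability more than $0.63$, and the two alternating patterns give different Gibbs measures.

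\section{The Gadget}

In this section the parameters satisfy \eqref{eq:cond} and lie in the non-uniqueness region of~$\Z^2$. The letters $c$ and $C$ denote positive constants that depend only on the parameters and may change from line to line. Intervals are intervals of integers.

For an even number $\ell$, put $N=\ell^2$ and $L=12\ell^5$. The gadget $C_\ell$ is the cylindrical grid $\Z_L\times[1,N]$. It has $L$ columns, arranged cyclically, and $N$ rows. To analyse it we also use $\Z^2$, the half-plane $\HH=\Z\times\{1,2,\ldots\}$, and other cylinders with an even number of columns. We call the vertices of all these graphs \emph{sites}.

\subsection{Plus sites and minus sites}

The parity of a site $(x,y)$ is that of $x+y$. A site is \emph{plus} if it is even and has spin~$1$, or is odd and has spin~$0$. Otherwise it is \emph{minus}. We order configurations by inclusion of their sets of plus sites.

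For a finite set of sites $D$, a \emph{boundary condition} $\eta$ fixes the signs of the sites outside~$D$. We write $\mu_D^\eta$ for the resulting Gibbs distribution on~$D$, in which only edges that meet $D$ are weighted. It is defined for every~$\eta$, since $\beta>0$. Where the graph ends, as it does below row~$1$ of~$\HH$, the boundary is \emph{free}.

If a site has $i$ neighbours with spin~$0$ and $j$ with spin~$1$, the odds that it has spin~$1$ are $\lambda\beta^{-i}\gamma^j$. Since $\gamma<1/\beta$, the probability that it is plus increases with its set of plus neighbours. We use the Markov property and the following standard facts (see \cite[Section~4]{GHM}).
\begin{itemize}
\item \emph{Monotonicity.} The distribution $\mu_D^\eta$ is stochastically increasing in~$\eta$. So, if $D'\subseteq D$, its restriction to $D'$ lies between the distributions obtained by fixing $D\setminus D'$ to be all minus and all plus.
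\item \emph{The FKG inequality.} Under $\mu_D^\eta$, any two increasing events are positively correlated, as are any two decreasing events.
\item \emph{Symmetry.} An automorphism that preserves parity preserves signs. One that reverses parity exchanges plus and minus. All the lemmas below therefore also hold with the signs exchanged.
\item \emph{Finite energy.} There is a $c_0>0$ such that, given all other spins, a site has spin~$0$ with probability at least~$c_0$. If all of its neighbours have spin~$0$, it also has spin~$1$ with probability at least~$c_0$.
\item \emph{Limits.} As $D$ increases to $\Z^2$, the distributions $\mu_D^+$ decrease to a Gibbs measure~$\mu^+$, and the distributions $\mu_D^-$ increase to a Gibbs measure~$\mu^-$. These measures are tail-trivial, satisfy the FKG inequality, and are invariant under parity-preserving automorphisms. Every Gibbs measure lies between them, so $\mu^+\neq\mu^-$. The same construction on $\HH$ gives measures $\mu_\HH^+$ and~$\mu_\HH^-$.
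\end{itemize}
When $\beta>1$, a free boundary does not lie between a plus boundary and a minus boundary. We never make such a comparison.

\subsection{Idealised probabilities and terminals}

Define
$$\peq=\mu_\HH^+\big(\sigma(1,1)=1\big)\quad\mbox{and}\quad\pneq=\mu_\HH^+\big(\sigma(0,1)=1\big).$$
Thus, under $\mu_\HH^+$, even sites of row~$1$ have spin~$1$ with probability $\peq$, and odd sites with probability~$\pneq$. Under $\mu_\HH^-$ the two values are exchanged. We show in Lemma~\ref{lem:gap} that $0<\pneq<\peq<1$.

A \emph{set of terminals} is a non-empty set $T$ of sites in row~$1$ of $C_\ell$, any two of which are at distance at least~$5\ell$. Let $\rho^+$ be the distribution on configurations of $T$ in which the terminals are independent, even terminals have spin~$1$ with probability~$\peq$, and odd terminals have spin~$1$ with probability~$\pneq$. Define $\rho^-$ by exchanging $\peq$ and~$\pneq$, and let $\rho=(\rho^++\rho^-)/2$. The rest of the section is devoted to the following proposition.

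\begin{proposition}\label{prop:gadget}
There is a $c>0$ such that, for every sufficiently large even~$\ell$, every set of terminals $T$ and every $\tau\colon T\to\{0,1\}$, the Gibbs distribution of $C_\ell$ satisfies
$$|\Pr(\sigma|_T=\tau)-\rho(\tau)|\leq e^{-c\ell}.$$
\end{proposition}

\subsection{Explorations and crossings}

Let $S\subseteq D$. To \emph{explore minus from $S$} is to reveal the signs on $S$, and then to keep revealing the neighbours in $D$ of revealed minus sites for as long as possible.

\begin{lemma}\label{lem:explore}
Draw $\sigma$ from $\mu_D^\eta$ and explore minus from~$S$. Given the outcome, the unrevealed sites have the Gibbs distribution in which all revealed sites are fixed to be plus. Let $\tilde\sigma$ be $\sigma$ with the revealed sites made plus. Given the outcome, $\tilde\sigma$ stochastically dominates $\mu_D^{\eta'}$, for every boundary condition $\eta'$ that differs from $\eta$ only on edges leaving $D$ from~$S$. Such edges may also be added or deleted.
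\end{lemma}
\begin{proof}
The outcome depends only on the revealed sites, and a revealed site with an unrevealed neighbour is plus. So the first claim is the Markov property. For the second, condition $\mu_D^{\eta'}$ on the signs of the same revealed set. This set contains~$S$, so the change in the boundary condition no longer matters, and monotonicity applies.
\end{proof}

A \emph{path} uses edges of the lattice, and a \emph{$*$-path} may also use diagonals of its faces. A horizontal \emph{crossing} of a rectangle is a $*$-path in it from the left column to the right column that meets each of those columns once. Vertical crossings are defined similarly. A crossing is \emph{strict} if it is a path. We use planar duality: a rectangle has a plus crossing in one direction if and only if it has no strict minus crossing in the other. Also, the union of a horizontal and a vertical crossing is $*$-connected.

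A site of a rectangle is \emph{above} a horizontal crossing $\Gamma$ if some path in the rectangle that avoids $\Gamma$ joins it to the top row. We define \emph{below}, and \emph{left of} a vertical crossing, in the same way. Exploring minus from the bottom row reveals no site above any plus horizontal crossing. If such a crossing exists, then there is one made of revealed sites: make the unrevealed sites minus and apply duality. We choose one by a fixed rule and call it the \emph{lowest}. \emph{Highest} and \emph{rightmost} crossings are defined analogously.

\begin{lemma}\label{lem:square}
Consider a rectangle with $a$ columns and $b$ rows, where $a\leq b$ and $b$ is even. If the boundary condition is plus on the left and right, with any signs above and below, then there is a plus horizontal crossing with probability at least~$1/2$.
\end{lemma}
\begin{proof}
By monotonicity we may assume that $a=b$ and that the signs above and below are minus. A quarter-turn of the square reverses parity, so it preserves the distribution. It exchanges plus horizontal crossings with minus vertical crossings, and at least one of these always exists.
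\end{proof}

The next lemma joins crossings of adjacent rectangles.

\begin{lemma}\label{lem:mirror}
Let $R=[1-a,a]\times[1,m]$, and let $R_1$ and $R_2$ be its left and right halves. Let $F$ be the event that $R_1$ and $R_2$ both have plus horizontal crossings and that $R_2$ has a plus vertical crossing avoiding column~$1$. Under any Gibbs distribution on a set containing~$R$,
$$\Pr(R\mbox{ has a plus horizontal crossing})\geq\tfrac14\Pr(F).$$
\end{lemma}
\begin{proof}
On $F$, let $\Gamma_1$ be the lowest plus horizontal crossing of $R_1$, with right end $(0,y_1)$. Let $\Gamma_2$ be the highest plus horizontal crossing of $R_2$, with left end $(1,y_2)$. Let $\Gamma_3$ be the rightmost plus vertical crossing of~$R_2$, which avoids column~$1$. We show that, given any outcome of these three explorations in which $F$ holds and $y_1\leq y_2$, there is a plus horizontal crossing of $R$ with probability at least~$1/2$. This suffices. Indeed, if $y_1>y_2$ then the highest crossing of $R_1$ ends higher than the lowest crossing of $R_2$ begins, and this case is the same one upside down.

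Let $\theta(x,y)=(1-x,y)$, which reverses parity. Let $U_1$ be the set of sites of $R_1$ above~$\Gamma_1$, and let $U_2$ be the set of sites of $R_2$ that are below $\Gamma_2$ and left of~$\Gamma_3$. Partition $R_2$ into
$$P=R_2\setminus U_2,\qquad Q=U_2\setminus\theta U_1,\qquad \Omega_2=U_2\cap\theta U_1,$$
and put $\Omega=\Omega_2\cup\theta\Omega_2$. No site of $\Omega$ has been revealed. The top row and right column of $R_2$ lie in~$P$, and the bottom row of $R_1$ misses~$U_1$, so $\Omega$ misses the perimeter of~$R$. We make two observations.
\begin{enumerate}
\item[(i)] If $z\in\theta Q$ has a neighbour $z'\in\Omega$, then $z\in\Gamma_1$. Indeed $z'\neq\theta z$, so $z'\in U_1$, whereas $z\notin U_1$. Similarly, a site of $P$ with a neighbour in $\Omega$ lies on $\Gamma_2\cup\Gamma_3$.
\item[(ii)] If $z'\in\Omega$ is diagonally adjacent to $z\in\theta Q$, then $z'$ is $*$-adjacent to a site of~$\Gamma_1$. For if $z'\in R_2$, then $\theta z'$ is a neighbour of $z$ and (i) applies. If $z'\in R_1$, then either $z$ or a common neighbour of $z$ and $z'$ lies on~$\Gamma_1$, since otherwise $z\in U_1$. The same holds for $P$ and $\Gamma_2\cup\Gamma_3$.
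\end{enumerate}

Let $\xi$ be plus on $P\cup\theta Q$ and minus on $\theta P\cup Q$. By (i), the conditional distribution on $\Omega$, given all other sites, dominates~$\mu_\Omega^\xi$. Let $\omega$ be the configuration on $R$ that equals $\xi$ off $\Omega$ and is drawn from $\mu_\Omega^\xi$ on~$\Omega$. Its distribution is invariant under $\theta$ together with the exchange of signs.

Let $X$ be the bottom row of $R_1$, and let $Y$ be the union of the top row and right column of~$R_2$. The arcs $X$, $\theta X$, $Y$, $\theta Y$ cover the perimeter of $R$ in this cyclic order. By duality, $\omega$ has a plus $*$-path from $X$ to $Y$ or a minus $*$-path from $\theta X$ to~$\theta Y$. By symmetry, the former has probability at least~$1/2$.

Such a $*$-path starts in $\theta Q$, ends in $P$, and stays in $\theta Q\cup\Omega\cup P$. So it has a segment from $\theta Q$ to $P$ whose interior lies in~$\Omega$. Suppose that the interior is empty. The segment then steps from a site in column~$0$ of height at most $y_1$ to a site in column~$1$ of height at least~$y_2$. (Here we use the fact that all of column~$1$ is left of~$\Gamma_3$.) So $0\leq y_2-y_1\leq1$, and $\Gamma_1$ is already $*$-adjacent to~$\Gamma_2$. Otherwise, by (i) and (ii), the interior joins $\Gamma_1$ to $\Gamma_2\cup\Gamma_3$.

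The existence of such a connection is an increasing event on~$\Omega$, so its true conditional probability is also at least~$1/2$. Since $\Gamma_2\cup\Gamma_3$ is $*$-connected, it yields a plus horizontal crossing of~$R$.
\end{proof}

\subsection{Three alternating crossings are unlikely}

The next lemma is the only place where non-uniqueness is used directly.

\begin{lemma}\label{lem:three}
There is a function $\varphi$, with $\varphi(u)\to0$ as $u\to\infty$ through even values, such that the following hold for every $u\times5u$ rectangle $R$ in $\Z^2$ with $u$ even.
\begin{enumerate}
\item[(a)] Suppose that the boundary condition is plus along both long sides, with any signs along the short sides. Then $R$ has a lengthwise minus crossing with probability at most~$\varphi(u)$.
\item[(b)] Let $R_1$, $R_2$, $R_3$ be disjoint rectangles that run the full length of~$R$, with $R_2$ in the middle. Under any boundary condition, the probability that they have lengthwise crossings of signs plus, minus, plus is at most~$\varphi(u)$.
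\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varphi(u)/4$ be the $\mu^+$-probability that a $u\times3u$ rectangle has a lengthwise minus crossing. Since $u$ is even, any two such rectangles are related by a parity-preserving automorphism, so the position does not matter.

Suppose that $\varphi(u)\geq4\delta>0$ for infinitely many~$u$. Frame a $u\times u$ square centred near the origin by four overlapping $u\times3u$ rectangles. By the FKG inequality, all four have lengthwise minus crossings with probability at least~$\delta^4$. In that case no infinite plus path starts in the square. Letting $u\to\infty$ and using tail-triviality, we see that $\mu^+$-almost surely there is no infinite plus path.

Now let $I$ be an increasing event that depends on finitely many sites, and explore plus from the perimeter of a large box~$D$. With probability tending to~$1$ as $D$ grows, none of those sites is revealed. Lemma~\ref{lem:explore} gives
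$$\mu^+(I)\leq\mu_D^-(I)+o(1)\leq\mu^-(I)+o(1).$$
Hence $\mu^+=\mu^-$, a contradiction. So $\varphi(u)\to0$.

For (a), split $R$ into two end squares and a middle $u\times3u$ rectangle. Let $A$ be the event that the middle has a lengthwise minus crossing. Let $F$ be the event that each end square has a plus crossing between the long sides of~$R$. Conditioning on the middle and applying Lemma~\ref{lem:square} to each square gives $\Pr(A)\leq4\Pr(A\cap F)$. Explore minus from the two short sides. On $F$, nothing in the middle is revealed. So Lemma~\ref{lem:explore} gives $\Pr(A\cap F)\leq\mu_R^+(A)\leq\mu^+(A)=\varphi(u)/4$.

For (b), explore minus from the two long sides. If $R_1$ and $R_3$ have lengthwise plus crossings, nothing in $R_2$ is revealed. Now apply Lemma~\ref{lem:explore} and~(a).
\end{proof}

\subsection{Barriers can be moved cheaply}

In this subsection and the next, $L$ is an arbitrary even number. For $s,t\in\{+,-,\mathrm f\}$, let $\nu_W^{st}$ be the Gibbs distribution on $\Z_L\times[1,W]$ in which row~$0$ has sign~$s$ and row $W+1$ has sign~$t$. The symbol $\mathrm f$ means that the row is absent, so that the boundary there is free.

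Let $\calB^-[i,j]$ be the event that no plus path within rows $i$ to $j$ joins row $i$ to row~$j$. We call this a \emph{minus barrier}, and define $\calB^+[i,j]$ likewise. A closed minus $*$-walk that winds round the cylinder within these rows creates a minus barrier. Rotation by one column reverses parity. It follows that the probabilities of barrier events are unchanged if we exchange the signs everywhere, shift all the rows, or turn the cylinder upside down.

\begin{lemma}\label{lem:push}
There is a constant $C_1$ such that the following holds whenever $w$ is even and sufficiently large, $w\leq W\leq8w$ and $L\geq512w^2$. Draw $\sigma$ from $\nu_W^{+t}$, for any~$t$, and explore plus from row~$W$. Given any outcome in which no plus site of row~$1$ is revealed, $\calB^-[1,w]$ has probability at least $e^{-C_1L/w}$.
\end{lemma}
\begin{proof}
Write $\pi(W,w)=\nu_W^{+-}(\calB^-[1,w])$. For an outcome as in the statement, every plus path from row~$1$ avoids the revealed sites. So making those sites minus does not affect $\calB^-[1,w]$. By Lemma~\ref{lem:explore}, the conditional probability is at least $\pi(W,w)$. The same argument, with the exploration started from row $W'$ and confined to rows $1$ to~$W'$, gives
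$$\pi(W,w)\geq\pi(W,W')\,\pi(W',w)\qquad(w\leq W'\leq W).$$
Also, $\pi(W,w)$ is non-increasing in $W$ and non-decreasing in~$w$. It therefore suffices to prove
\begin{equation}\label{eq:step}
\pi(W,W')\geq e^{-CL/W}
\end{equation}
when $W$ is large and even, $L\geq8W^2$, and $W'$ is the largest even number not exceeding $3W/4$. Eight applications of \eqref{eq:step} take the height from $8w$ to below~$w$.

We work in $\nu_W^{+-}$. Let $M=[W+1-W',W']$, so that $W/3\leq|M|\leq W/2$. For even~$a$, let $h(a)$ and $v(a)$ be the probabilities that $[1,a]\times M$ has a minus horizontal crossing and a minus vertical crossing, respectively. These probabilities are unchanged by even horizontal translations. The reflection $y\mapsto W+1-y$ reverses parity and preserves the distribution, so plus crossings have the same probabilities. By duality, $h(a)+v(a)\geq1$.

Let $b$ be the largest even number not exceeding $|M|/15$. If $v(b)>3/4$, then three adjacent rectangles of width $b$ have vertical crossings of signs plus, minus, plus with probability more than~$1/4$. For large $W$ this contradicts Lemma~\ref{lem:three}(b) with $u=3b$. So $v(b)\leq3/4$.

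Let $a$ be the least even number greater than $b$ such that $v(a)>3/4$ or $a=W^2$. Then $a\geq W/50$ and $h(a-2)\geq1/4$. Moreover,
$$v(a)\geq e^{-Ca/W}.$$
This is clear if $v(a)>3/4$. If $a=W^2$, it holds because a given column of the rectangle is all minus with probability at least $c^W$, by finite energy and the FKG inequality.

Next we claim that $h(a+2)\geq c_0^{16}h(a-2)$. Condition on the signs in $[1,a-2]\times M$, choose a minus horizontal crossing, and examine in turn the four sites to the right of its end. If the next site is even, it is minus (has spin~$0$) with probability at least~$c_0$. If it is odd, then its predecessor is even and minus, so has spin~$0$. With probability at least $c_0^4$, its other three neighbours have spin~$0$ and it has spin~$1$. This proves the claim.

Lemma~\ref{lem:mirror}, with the signs exchanged, and the FKG inequality now give
$$h(2a)\geq h(2a+4)\geq\tfrac14h(a+2)^2v(a)\geq e^{-Ca/W}.$$
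For $0\leq j\leq\lceil L/a\rceil$, ask for a minus horizontal crossing of $[ja+1,(j+2)a]\times M$ and a minus vertical crossing of $[ja+1,(j+1)a]\times M$. By the FKG inequality, all of these exist with probability at least $e^{-CL/W}$. Their union is $*$-connected and passes round the cylinder to meet the first vertical crossing again. It therefore creates a minus barrier within~$M$, which proves~\eqref{eq:step}.
\end{proof}

\subsection{Barriers are unlikely}

\begin{lemma}\label{lem:barrier}
There are constants $\kappa>0$ and $C$ such that, for all $W\geq1$ and all even $L\geq CW^2$,
$$\nu_W^{+\mathrm f}(\calB^-[1,W])\leq e^{-\kappa L}.$$
\end{lemma}
\begin{proof}
Write $q(W)=\nu_W^{++}(\calB^-[1,W])$ and $r(W)=\nu_W^{+\mathrm f}(\calB^-[1,W])$. Both are non-decreasing in $W$, since adding rows at a plus boundary only makes a minus barrier more likely. Let $w$ be large and even, suppose that $L\geq512w^2$, and put $\delta=e^{-C_1L/w}$.

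We start with an upper bound. If row~$0$ is plus then, given any signs above row~$2w$,
\begin{equation}\label{eq:trap}
\Pr\big(\calB^-[1,w]\cap\calB^+[w+1,2w]\big)\leq q(2w).
\end{equation}
To see this, explore minus from row $2w$ within rows $1$ to~$2w$. On the second event, nothing in rows $1$ to $w$ is revealed, and Lemma~\ref{lem:explore} applies.

Next let $W\in\{6w,8w\}$. Lemma~\ref{lem:push} gives $\nu_W^{++}(\calB^-[1,w])\geq q(W)\delta$. This event is determined by exploring plus from row~$1$, and when it holds that exploration does not reach row~$W$. So we can apply Lemma~\ref{lem:push} again, upside down, to obtain
\begin{equation}\label{eq:two}
\nu_W^{++}\big(\calB^-[1,w]\cap\calB^-[W-w+1,W]\big)\geq q(W)\delta^2 .
\end{equation}

Now consider, under $\nu_{8w}^{++}$, the event
$$\calB^-[1,w]\cap\calB^+[w+1,2w]\cap\calB^+[6w+1,7w]\cap\calB^-[7w+1,8w].$$
Given the bottom $w$ rows and the top $w$ rows, the middle $6w$ rows dominate $\nu_{6w}^{--}$. We apply \eqref{eq:two} to the whole cylinder and then, with the signs exchanged, to the middle rows. This shows that the event has probability at least $q(8w)q(6w)\delta^4\geq q(6w)^2\delta^4$. On the other hand, given rows $2w+1$ to $6w$, the bottom and top parts of the cylinder are independent. So by \eqref{eq:trap} the probability is at most $q(2w)^2$. We conclude that
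\begin{equation}\label{eq:rec}
q(6w)\leq q(2w)\,e^{2C_1L/w}.
\end{equation}

To start this recursion, place $\lfloor L/(10w)\rfloor$ disjoint rectangles of length $10w$ round the cylinder of height~$2w$. A minus barrier forces a lengthwise minus crossing in each. By Lemma~\ref{lem:three}(a), $q(2w)\leq\varphi(2w)^{L/(20w)}$. So we can fix a large even $w_0$, independent of~$L$, with $q(2w_0)\leq e^{-4C_1L/w_0}$. Apply \eqref{eq:rec} with $w=w_0,3w_0,9w_0,\ldots$. The losses multiply to at most $e^{3C_1L/w_0}$. Since $q$ is non-decreasing,
\begin{equation}\label{eq:q}
q(W)\leq e^{-C_1L/w_0}\qquad\mbox{whenever }L\geq CW^2.
\end{equation}

Finally we treat the free boundary. Under $\nu_{8w}^{+\mathrm f}$, the event $\calB^-[1,w]$ has probability at least $r(8w)\delta$, by Lemma~\ref{lem:push}. Given the bottom $w$ rows, the remaining rows dominate $\nu_{7w}^{-\mathrm f}$. So $\calB^+[w+1,2w]$ has conditional probability at least $r(7w)\delta$. By \eqref{eq:trap}, $r(7w)^2\delta^2\leq q(2w)$. For $w\geq4w_0$ and $L\geq Cw^2$, inequality \eqref{eq:q} now gives $r(7w)\leq e^{-C_1L/(4w_0)}$. Since $r$ is non-decreasing, the lemma holds with $\kappa=C_1/(4w_0)$.
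\end{proof}

\subsection{The gadget almost always has a phase}

We return to $C_\ell$, with $N=\ell^2$ and $L=12\ell^5$. For large $\ell$, Lemma~\ref{lem:barrier} applies with $W=N$.

The Gibbs distribution of $C_\ell$ is reflection positive with respect to reflections through columns. That is, given two opposite columns, the two halves of the cylinder are independent and their distributions are mirror images. This gives the following \emph{chessboard estimate} (see \cite{FILS} or \cite[Theorem~5.8]{Biskup}, regarding each column as a single spin). Suppose that $2k$ divides~$L$ and that $A_0$ is an event depending on columns $0$ to~$k$. Let $A_j$ be the reflection of $A_{j-1}$ in column~$jk$. Then
\begin{equation}\label{eq:chess}
\Pr(A_0)\leq\Pr\big(A_0\cap A_1\cap\cdots\cap A_{L/k-1}\big)^{k/L}.
\end{equation}
These reflections preserve parity, and hence signs.

A \emph{window} is a rectangle $[x,x+\ell]\times[1,N]$, and a \emph{double window} is a rectangle $[x,x+2\ell]\times[1,N]$. A configuration has \emph{phase} $s\in\{+,-\}$ if every window has a vertical crossing of sign~$s$ and no window has a vertical crossing of the other sign.

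\begin{lemma}\label{lem:phase}
For large $\ell$, the two phases are equally likely, and the probability of having no phase is at most $e^{-c\ell}$.
\end{lemma}
\begin{proof}
Rotation by one column exchanges the phases. Suppose that every window has a vertical crossing of some sign, and that no double window has vertical crossings of both signs. Then there is a phase, because consecutive windows lie in a common double window. We bound the probabilities of the two kinds of failure at $x=0$. A union bound over the $L$ positions then completes the proof.

A window with no vertical crossing of either sign has strict horizontal crossings of both signs. Fix their four endpoints, in one of at most $N^4$ ways, and let $A_0$ be the event that such crossings exist with these endpoints. On $\bigcap_jA_j$, the crossings in consecutive windows share endpoints. So there is a plus cycle and a minus cycle, each winding round the cylinder. They are disjoint, so one of them separates the other from row~$1$.

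Suppose that the plus cycle separates the minus cycle from row~$1$. Exploring minus from row~$1$ then reveals no site of the minus cycle, so the configuration $\tilde\sigma$ of Lemma~\ref{lem:explore} has a minus barrier. But $\tilde\sigma$ dominates $\nu_N^{+\mathrm f}$, so by Lemma~\ref{lem:barrier} this has probability at most $e^{-\kappa L}$. The other case is symmetric. By \eqref{eq:chess}, the first kind of failure has probability at most
$$N^4(2e^{-\kappa L})^{\ell/L}\leq2N^4e^{-\kappa\ell}.$$

Now let $A_0$ be the event that the double window at $0$ has vertical crossings of both signs. Divide the columns into $L/u$ consecutive groups of $u=12\ell$ columns. In each group, stack $m=\lfloor(N-2)/(5u)\rfloor\geq c\ell$ disjoint $u\times5u$ rectangles in rows $2$ to $N-1$. On $\bigcap_jA_j$, the first, third and fifth double windows of a group provide each of its rectangles with lengthwise crossings of signs plus, minus, plus. By Lemma~\ref{lem:three}(b), $\Pr(\bigcap_jA_j)\leq\varphi(u)^{mL/u}$. So \eqref{eq:chess}, with $k=2\ell$, gives $\Pr(A_0)\leq\varphi(u)^{m/6}\leq e^{-c\ell}$.
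\end{proof}

\subsection{Given the phase, the terminals are nearly independent}

We need three facts about the half-plane.

\begin{lemma}\label{lem:decay}
Under $\mu_\HH^+$, a rectangle with $d+1$ columns and $m$ rows has a minus horizontal crossing with probability at most $m^2e^{-\kappa d}$.
\end{lemma}
\begin{proof}
Fix the two endpoints, and let $A$ be the event that a minus $*$-path in the rectangle joins them. Let $D$ be any finite box in $\HH$ that contains the rectangle. Embed $D$ in a large cylinder with distribution $\nu=\nu_W^{\mathrm f+}$, where $2d$ divides $L$ and $L\geq CW^2$. By monotonicity, $\mu_D^+(A)\leq\nu(A)$.

Reflecting $A$ repeatedly in the columns through its endpoints gives $L/d$ decreasing events of equal probability. Together they create a minus barrier. By the FKG inequality and Lemma~\ref{lem:barrier}, $\nu(A)^{L/d}\leq e^{-\kappa L}$. Let $D$ increase to $\HH$, and sum over the endpoints.
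\end{proof}

\begin{lemma}\label{lem:gap}
$0<\pneq<\peq<1$.
\end{lemma}
\begin{proof}
Finite energy shows that both numbers are in $(0,1)$. Put
$$\Delta(z)=\mu_\HH^+(z\mbox{ is plus})-\mu_\HH^-(z\mbox{ is plus})\geq0.$$
For $z$ in row~$1$ we have $\Delta(z)=\peq-\pneq$.

Suppose that $\mu_\HH^+=\mu_\HH^-$. Then Lemma~\ref{lem:decay} applies to both signs in this one measure. Take three adjacent rectangles, each with $b$ columns and $15b$ rows, away from row~$1$. With probability tending to~$1$ as $b\to\infty$, none of them has a horizontal crossing of either sign, so each has vertical crossings of both signs. This contradicts Lemma~\ref{lem:three}(b). Hence the two measures differ. They are stochastically ordered, so $\Delta(z)>0$ for some~$z$.

It remains to show that $\Delta(z)>0$ implies $\Delta(z')>0$ for each neighbour $z'$ of~$z$. Take a monotone coupling of the two measures. The two configurations differ at $z$ with positive probability. Resample the other neighbours of $z'$ one at a time, and then $z'$ itself, from their conditional distributions, using the same uniform random numbers in both configurations. The result is again a monotone coupling of the same measures. With positive probability, the configurations differ at $z$ and the other neighbours of $z'$ all receive spin~$0$ in both. Since $\gamma\neq1/\beta$, the two conditional distributions at $z'$ are then different. So $\Delta(z')>0$.
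\end{proof}

\begin{lemma}\label{lem:marginal}
Let $\ell$ be large and even, let $z=(x,1)$, and let $\ell\leq d\leq2\ell+1$. Give the set $D_d=[x-d+1,x+d-1]\times[1,N-1]$ in $\HH$ a boundary condition that is plus on the left and right, with any signs on top. Then the probability that $z$ is plus is within $e^{-c\ell}$ of $\mu_\HH^+(z\mbox{ is plus})$.
\end{lemma}
\begin{proof}
Let $g$ be the probability that $z$ is plus when the top is also plus. By monotonicity, $g$ is an upper bound on both of the quantities in the lemma. We show that both are at least $g-e^{-c\ell}$.

In rows $2$ to $N-1$ of $D_d$, stack $c\ell$ disjoint rectangles of full width and height~$2d$. By Lemma~\ref{lem:square}, one of them has a plus horizontal crossing, except with probability $e^{-c\ell}$. In that case, exploring minus from the top row does not reveal~$z$. By Lemma~\ref{lem:explore}, $z$ is plus with probability at least $g-e^{-c\ell}$, whatever the signs on top.

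Under $\mu_\HH^+$, condition on the signs outside $D_d$ and explore minus from the two outer columns of~$D_d$. If $z$ is revealed, then a minus path crosses the leftmost or the rightmost $\ell/2$ columns of~$D_d$. By Lemma~\ref{lem:decay} this has probability at most $e^{-c\ell}$. Otherwise, by Lemma~\ref{lem:explore} and the previous paragraph, $z$ is plus with conditional probability at least $g-e^{-c\ell}$.
\end{proof}

We can now prove the proposition.

\begin{mainprop}
There is a $c>0$ such that, for every sufficiently large even~$\ell$, every set of terminals $T$ and every $\tau\colon T\to\{0,1\}$, the Gibbs distribution of $C_\ell$ satisfies
$$|\Pr(\sigma|_T=\tau)-\rho(\tau)|\leq e^{-c\ell}.$$
\end{mainprop}
\begin{proof}
For each terminal $z=(x,1)$, let $R_z=[x-2\ell,x+2\ell]\times[1,N]$. These rectangles are pairwise non-adjacent. Let $F^s$ be the event that, for every terminal~$z$, the two windows at the ends of $R_z$ have vertical crossings of sign~$s$. This event holds in phase~$s$ and fails in the other phase. By Lemma~\ref{lem:phase}, $\Pr(F^s)=\frac12+O(e^{-c\ell})$, and exactly one of $F^+$ and $F^-$ holds, except with probability $e^{-c\ell}$.

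In each $R_z$, explore minus from the two outer columns. By duality, $F^+$ holds if and only if, for each terminal $z=(x,1)$, no minus site in the columns $x\pm\ell$ is revealed. Condition on such an outcome, on row~$N$, and on all sites outside the rectangles. The terminals are now independent. The unconditioned part of $R_z$ contains the set $D_\ell$ of Lemma~\ref{lem:marginal} and is contained in $D_{2\ell+1}$, and the signs on its boundary are plus except possibly in row~$N$.

By monotonicity, the conditional probability that $z$ is plus lies between two probabilities covered by Lemma~\ref{lem:marginal}. So it is within $e^{-c\ell}$ of the corresponding probability under~$\rho^+$. Therefore
$$|\Pr(\sigma|_T=\tau\mid F^+)-\rho^+(\tau)|\leq|T|e^{-c\ell}.$$
The same holds for $F^-$ and $\rho^-$. Since $|T|\leq L=12\ell^5$, the proposition follows on decreasing~$c$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

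\subsection{Edges and bristles}

As in~\cite{GJM}, we act on the phases by joining terminals to each other and by attaching small pendant graphs, called \emph{bristles}. Let
$$A=\begin{pmatrix}\beta&1\\1&\gamma\end{pmatrix},\qquad
x_+=\begin{pmatrix}1-\peq\\ \peq\end{pmatrix},\qquad
x_-=\begin{pmatrix}1-\pneq\\ \pneq\end{pmatrix}.$$
Under $\rho^s$, an even terminal has distribution $x_s$ and an odd terminal has distribution~$x_{-s}$.

Put $M_{st}=x_s^{\top}Ax_t>0$. Suppose that two gadgets have independent terminal distributions $\rho^s$ and~$\rho^t$. An edge between even terminals has expected weight $M_{st}$, and an edge between odd terminals has expected weight $M_{-s,-t}$. So one edge of each kind contributes $M_{++}M_{--}$ if $s=t$, and $M_{+-}^2$ otherwise. By Lemma~\ref{lem:gap},
$$M_{++}M_{--}-M_{+-}^2=(\peq-\pneq)^2(\beta\gamma-1)<0 .$$
Define $J>0$ by $e^{-J}=M_{++}M_{--}/M_{+-}^2$.

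A bristle is a rooted graph whose root is joined to a terminal by one edge. Let $y=(y_0,y_1)^{\top}$, where $y_i$ is the total weight of the configurations of the rooted graph in which the root has spin~$i$. At an even terminal, the bristle has expected weight $x_s^{\top}Ay>0$ under~$\rho^s$. This depends on $s$ precisely when the two entries of $Ay$ differ.

\begin{lemma}\label{lem:bristle}
If $\beta\neq\gamma$ or $\lambda\neq1$, then the entries of $Ay$ differ for a single vertex or for a triangle.
\end{lemma}
\begin{proof}
For a single vertex, $y=(1,\lambda)^{\top}$ and $Ay=(\beta+\lambda,1+\gamma\lambda)^{\top}$. Suppose that both entries equal~$m$. Then $\lambda\neq1$, since otherwise $\beta=\gamma$ as well. As $A$ is invertible, it suffices to show that the vector $y$ of the triangle is not proportional to $(1,\lambda)^{\top}$.

Let $B=A\,\mathrm{diag}(1,\lambda)$. It has eigenvalue~$m$, with right eigenvector $(1,1)^{\top}$ and left eigenvector $(1,\lambda)$. Its other eigenvalue is $m'=\lambda(\beta\gamma-1)/m<0$. For the triangle,
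$$y_i=(B^3)_{ii}=(m^3-m'^3)\frac{\lambda^i}{1+\lambda}+m'^3 .$$
Since $m'\neq0$ and $\lambda\neq1$, this is not proportional to $(1,\lambda)^{\top}$.
\end{proof}

Fix a bristle from Lemma~\ref{lem:bristle}. By attaching it to terminals of the appropriate parity, we can arrange that its expected weight under $\rho^+$ is $e^{-H}$ times that under~$\rho^-$, where $H>0$. Fix a rational number $\zeta$ with $3J<\zeta H<4J$. The algorithm below has $\zeta$, the bristle and this parity built in.

\subsection{The reduction}

It is NP-hard to compute the independence number $\alpha(G)$ of a planar cubic graph~\cite{Mohar}. We reduce from this problem.

\begin{mainthm}
Let $(\beta,\gamma,\lambda)$ satisfy \eqref{eq:cond} and lie in the non-uniqueness region of~$\Z^2$. Suppose that $\beta\neq\gamma$ or $\lambda\neq1$. Then, for every fixed $\varepsilon\in(0,1)$, it is NP-hard to approximate $\Problem$ within a factor $\exp(|V|^{1-\varepsilon})$. In particular, there is no FPRAS unless $\NP=\RP$.
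\end{mainthm}
\begin{proof}
Write $Z$ for $Z_{\beta,\gamma,\lambda}$. It suffices to prove hardness within a factor~$2$. Indeed, if we apply an $\exp(|V|^{1-\varepsilon})$-approximation to $m\geq(2|V|)^{1/\varepsilon}$ disjoint copies of a graph with vertex set~$V$, and take the $m$th root, then the error is at most a factor~$e^{1/2}$.

Let $G_0$ be a planar cubic graph with $n$ vertices. We may assume that $n$ is large. Put
$$k=n^2,\qquad k'=\lfloor\zeta k\rfloor,\qquad t=12k+k',\qquad \ell=2t^2 .$$
Choose $t$ terminals in order along row~$1$ of $C_\ell$, with consecutive gaps of $5\ell$ or $5\ell+1$, so that we can prescribe their parities. The first $12k$ form three blocks of $4k$ terminals. In each block the parities follow the pattern even, odd, odd, even, repeated $k$ times. The last $k'$ terminals have the parity chosen for bristles.

By Lemma~\ref{lem:gap}, $\rho(\tau)\geq e^{-Ct}$ for every~$\tau$. Since $\ell=2t^2$, Proposition~\ref{prop:gadget} gives
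\begin{equation}\label{eq:ratio}
\tfrac12\rho(\tau)\leq\Pr(\sigma|_T=\tau)\leq2\rho(\tau)\qquad\mbox{for every }\tau .
\end{equation}

For any planar cubic graph $G$, construct $G^*$ as follows, using these same values of $k$, $k'$ and~$\ell$. Embed $G$ in the plane and replace each vertex by a copy of $C_\ell$, drawn as an annulus with row~$1$ outermost. Assign its three blocks to the three incident edges in cyclic order. For each edge of $G$, join the two corresponding blocks by $4k$ non-crossing edges. This matches the blocks in reverse order. The parity pattern is a palindrome, so $2k$ of the new edges join even terminals and $2k$ join odd terminals. Attach a bristle to each of the remaining terminals. Sites in row~$1$ have degree~$3$ in $C_\ell$, so $G^*$ is a planar graph of degree at most~$4$.

Let $v$ be the number of vertices of~$G$. The ratio $Z(G^*)/Z(C_\ell)^v$ is the expected weight of the new edges and bristles, when the gadgets have independent Gibbs distributions. This weight is a non-negative function of the spins of the terminals. By \eqref{eq:ratio}, replacing the distribution of each gadget's terminals by $\rho$ changes the expectation by a factor of at most~$2^v$.

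After the replacement, there is a uniformly random set $S\subseteq V(G)$ of gadgets that use $\rho^+$, and the others use~$\rho^-$. Let $e(S)$ be the number of edges of $G$ inside~$S$. As $G$ is cubic, the number of edges whose ends use the same distribution is $3v/2-3|S|+2e(S)$. Each of these costs a factor $e^{-2kJ}$, and each vertex of $S$ costs a factor $e^{-k'H}$. So, given~$S$, the expected weight is
$$K^v\exp\big(a|S|-4kJe(S)\big),\qquad\mbox{where }a=6kJ-k'H$$
and $K>0$ does not depend on $G$ or~$S$. By the choice of $\zeta$, we have $2kJ\leq a\leq4kJ$ for large~$n$. Since $|S|-e(S)\leq\alpha(G)$, the largest value of the exponent is $a\,\alpha(G)$. The average over $S$ is within a factor $2^v$ of the largest term.

Let $\Lambda(G)$ be the logarithm of a factor-$2$ approximation to $Z(G^*)$, and put $b=\log(KZ(C_\ell))$. Since $v\geq4$, we have shown that
$$|\Lambda(G)-bv-a\,\alpha(G)|\leq(2v+1)\log2\leq2v .$$
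We do not know $a$ or~$b$, but we can eliminate them using two fixed graphs. The complete graph $K_4$ has $v=4$ and $\alpha=1$, and the cube $Q_3$ has $v=8$ and $\alpha=4$. Hence
\begin{align*}
\Lambda(Q_3)-2\Lambda(K_4)&=2a+O(1),\mbox{ and}\\
\Lambda(G_0)-\tfrac n4\Lambda(K_4)&=a\big(\alpha(G_0)-\tfrac n4\big)+O(n).
\end{align*}
Since $a\geq2Jn^2$, it follows that
$$\frac n4+2\cdot\frac{\Lambda(G_0)-\frac n4\Lambda(K_4)}{\Lambda(Q_3)-2\Lambda(K_4)}=\alpha(G_0)+O(1/n).$$
Computing the logarithms to constant accuracy and rounding, we obtain $\alpha(G_0)$ from three oracle calls on graphs of size polynomial in~$n$. This proves NP-hardness.

An FPRAS, with its success probability amplified, would therefore give $\NP\subseteq\mathrm{BPP}$, which implies $\NP=\RP$~\cite{Ko}.
\end{proof}

\end{document}
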